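\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Sd}{\mathbf S^d}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cW}{\mathcal W}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\KL}[2]{\mathsf{KL}(#1\,\|\,#2)}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
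\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{Variational Inference over Gaussian Mixtures:\\ Global Optimization in Polynomial Time and Its Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Variational inference (VI) with one Gaussian can be solved to global optimality when the target is log-smooth and strongly log-concave. For mixtures of Gaussians the objective is non-convex, and the available guarantees are local. We prove that mixture VI admits a polynomial-time approximation scheme. For every fixed number of components $K$, condition number and accuracy $\eps$, a randomized algorithm finds, in time polynomial in the dimension, a $K$-component mixture whose Kullback--Leibler divergence to the target is within $\eps$ of the global optimum. All weights, means and covariance matrices are free, and the result extends to a class of multimodal targets. Conversely, for every $K\ge2$, inverse-polynomial accuracy is NP-hard, even when the condition number is arbitrarily close to one.
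\end{abstract}

\section{Introduction}

Variational inference (VI) replaces a distribution $\pi\propto\exp(-V)$ on $\R^d$ by the closest member of a simple family. A standard way to capture skewness or several modes is to use the family $\cM_K$ of mixtures of at most $K$ non-degenerate Gaussians, which leads to the problem
\begin{equation}\label{eq:main}
\mathsf{OPT}_K:=\inf_{q\in\cM_K}\KL{q}{\pi}\,.
\end{equation}

The case $K=1$ is well understood for smooth and strongly convex $V$. The objective is then geodesically convex on the Bures--Wasserstein space, and the algorithms of \citet{lambert} and \citet{diao} reach accuracy $\eps$ in time polynomial in $d$, $1/\eps$ and the condition number $\kappa$. \citet{diao} close by asking for a rigorous algorithmic theory for larger families, and they single out Gaussian mixtures. The difficulty is that the entropy of a mixture rewards its components for moving apart, which destroys convexity even for log-concave $\pi$. Existing analyses prove descent and stationarity, or assume an oracle for a non-convex subproblem (see Section~\ref{sec:related}). We know of no earlier algorithm that comes within an arbitrarily small constant of $\mathsf{OPT}_2$ in time subexponential in $d$.

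Our starting point is a consequence of smoothness. If $\nabla^2V$ is bounded, then every matrix flattening of every Hermite coefficient of $V$ has operator norm bounded independently of $d$. It follows that the terms of degree three and higher in the potential energy depend on a candidate solution through only $O(\log d)$ bits, which can be guessed. What remains is a problem with a constant number of quadratic forms, which we solve by rounding a semidefinite program.

Our \textbf{contributions} are the following.
\begin{itemize}
\item For fixed $K$, $\kappa$ and $\eps$, we compute $q\in\cM_K$ with $\KL q\pi\le\mathsf{OPT}_K+\eps$ in time $d^{O(1)}$ (Theorem~\ref{thm:ptas}). We assume no separation between components and no initialization near the optimal mixture. Convexity of $V$ is needed only at long range, so the result is a global guarantee for multimodal targets even when $K=1$.
\item For every $K\ge2$ and $\kappa>1$, Problem~\eqref{eq:main} is NP-hard at accuracy $d^{-O(1)}$ for strongly log-concave targets (Theorem~\ref{thm:hard}). The $\mathrm{poly}(d,1/\eps)$ guarantees for one Gaussian therefore do not extend to two, unless $\mathsf{NP}\subseteq\mathsf{BPP}$.
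\end{itemize}
These results classify the complexity of the problem. The exponent of $d$ in our running time is a very large function of the fixed parameters. We do not estimate it, and we do not propose the algorithm for practical use.

Section~\ref{sec:background} fixes notation. Section~\ref{sec:space} studies the objective on the space of mixtures, and Section~\ref{sec:alg} derives the algorithm. The main theorems are in Section~\ref{sec:theory}. Sections~\ref{sec:related} and~\ref{sec:conclusion} discuss related works and open problems. All proofs are in the appendices.

\section{Background}\label{sec:background}

\subsection{Notation}

Let $d\ge2$, let $\gamma=\cN(0,I)$, and let $Z\sim\gamma$. We identify distributions with their densities. The space of symmetric $d\times d$ matrices is $\Sd$, and $\Delta_K$ is the probability simplex in $\R^K$. For vectors, matrices and tensors, $\|\cdot\|$ is the Euclidean (Frobenius) norm. We write $\Sym$ for symmetrization, and $T[x]$ for the contraction of the last indices of $T$ with a tensor $x$ of lower order. For a symmetric tensor $T$ of order $k\ge2$, the largest operator norm of a flattening is
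\[
\|T\|_\flat:=\max_{1\le a<k}\ \sup\bigl\{\ip{T,A\otimes B}: A\in(\R^d)^{\otimes a},\ B\in(\R^d)^{\otimes(k-a)},\ \|A\|=\|B\|=1\bigr\}\,.
\]
Note that $\|T\|_\flat\le\|T\|\le\sqrt d\,\|T\|_\flat$. The Hermite tensors $h_k$ are defined by $h_k\gamma=(-1)^k\nabla^k\gamma$. They satisfy
\begin{equation}\label{eq:hermite}
\E[\ip{A,h_k(Z)}\ip{B,h_k(Z)}]=k!\,\ip{\Sym A,\Sym B}\,,\qquad \E\, h_k(Z+\theta)=\theta^{\otimes k}\,.
\end{equation}

\subsection{Gaussian inequalities}

We use three standard facts.
\begin{enumerate}
\item[(G1)] For $d_1\times d_2$ matrices $M_j$ and independent $g_j\sim\cN(0,1)$, we have $\E\|\sum_jg_jM_j\|_\op\le\sqrt{2v\log(d_1+d_2)}$, where $v=\max\{\|\sum_jM_jM_j^\top\|_\op,\|\sum_jM_j^\top M_j\|_\op\}$ \citep[Theorem~4.1.1]{tropp}.
\item[(G2)] If $\zeta,\zeta'$ are centered Gaussian vectors with $\Cov\zeta\preceq\Cov\zeta'$, then $\E f(\zeta)\le\E f(\zeta')$ for every seminorm $f$. This is Jensen's inequality.
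\item[(G3)] If $y\sim\cN(0,I/L)$ and $B=-B$, then $\mathbb P(y\in x+B)\ge e^{-L\|x\|^2/2}\,\mathbb P(y\in B)$. This follows from a change of variables and $\cosh\ge1$.
\end{enumerate}

\section{The space of Gaussian mixtures}\label{sec:space}

\subsection{Geometry of near-optimal mixtures}

\begin{assumption}\label{ass}
The potential $V$ is $C^2$. For known $0<\alpha\le\beta$ and $b\ge0$, it satisfies $\|\nabla^2V\|_\op\le\beta$, $\|\nabla V(0)\|^2\le\beta d$, and
\begin{equation}\label{eq:diss}
\ip{\nabla V(x)-\nabla V(y),x-y}\ge\alpha\,\|x-y\|^2-b\qquad\text{for all }x,y\in\R^d\,.
\end{equation}
We set $\kappa:=\beta/\alpha$.
\end{assumption}

The case $b=0$ is strong convexity. Condition~\eqref{eq:diss} holds with $b=\ell^2/\alpha$ when $V$ is the sum of a $2\alpha$-strongly convex function and an $\ell$-Lipschitz function. This covers every target $\mu*\gamma$ with $\mu$ supported in a ball of fixed radius, whatever the number of atoms of $\mu$. It also holds for smooth potentials that are strongly convex outside a ball.

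A \emph{constant}, including one hidden in $O(\cdot)$, may depend on $K,\kappa,b,\eps$, but never on $d$ or otherwise on $V$. Our algorithm queries $V$ and $\nabla V$. It works in real arithmetic with Gaussian draws, elementary functions and eigendecompositions.

Problem~\eqref{eq:main} is invariant under invertible affine maps, so we first move a good single Gaussian to $\gamma$.

\begin{lemma}[Whitening]\label{lem:white}
Under Assumption~\ref{ass}, one can compute in time $d^{O(1)}$ an invertible affine change of variables after which, with probability at least $0.99$, the following holds. The potential is $V=\frac12\|\cdot\|^2+U$, where, for a constant $\Lambda\ge1$,
\begin{equation}\label{eq:white}
\|\nabla^2U\|_\op\le\Lambda\,,\qquad\|\E_\gamma\nabla U\|\le\Lambda\,,\qquad\|\E_\gamma\nabla^2U\|\le\Lambda\,.
\end{equation}
Moreover, \eqref{eq:diss} holds with $\alpha=1/\kappa$ and the same $b$.
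\end{lemma}
\begin{proof}See Appendix~\ref{app:white}.\end{proof}

From now on we use these coordinates and minimize
\begin{equation}\label{eq:F}
\cF(q):=\KL q\pi-\KL\gamma\pi=\KL q\gamma+\E_qU-\E_\gamma U\,.
\end{equation}
We parametrize a component $\cN(m,I+S)$ by $(m,S)$. For $R\ge1$, define the convex set
\[
\Theta_R=\Theta_R^d:=\{(m,S)\in\R^d\times\Sd:\ \|m\|\le R,\ \|S\|\le R,\ I+S\succeq I/R\}\,.
\]

\begin{lemma}[Localization]\label{lem:local}
There is a constant $R$ such that some $q\in\cM_K$ with all components in $\Theta_R$ satisfies $\cF(q)\le\inf_{\cM_K}\cF+2\eps$.
\end{lemma}
\begin{proof}See Appendix~\ref{app:local}.\end{proof}

We fix this $R$. A fine net of $\Theta_R$ has $\exp(\Omega(d^2))$ points, so we need more structure. We find it separately in the potential and in the entropy.

\subsection{A ``low-complexity'' functional}

Let $\cU(m,S):=\E_{\cN(m,I+S)}U-\E_\gamma U$ and $T_k:=\E[U(Z)\,h_k(Z)]$. By~\eqref{eq:white}, $\|T_1\|,\|T_2\|\le\Lambda$. For $k\ge3$ the norm $\|T_k\|$ can be of order $\sqrt d$, but the flattenings stay bounded.

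\begin{lemma}[Flattenings and random contractions]\label{lem:flat}
\leavevmode
\begin{enumerate}
\item[(i)] If $\|\nabla^2U\|_\op\le\Lambda$, then $\|T_k\|_\flat\le2^{k/2}\sqrt{k!}\,\Lambda$ for all $k\ge2$.
\item[(ii)] Let $g$ be a standard Gaussian element of $\R^d$ (order $o=1$) or of $\Sd$ (order $o=2$). If $T$ is symmetric of order $k\ge o+2$, then $\E\|T[g]\|_\flat\le k\sqrt{2k\log d}\,\|T\|_\flat$.
\end{enumerate}
\end{lemma}
\begin{proof}See Appendix~\ref{app:flat}.\end{proof}

The Taylor series of $\cU$ at the origin need not converge on $\Theta_{3R}$. A reweighted truncation of it is nevertheless accurate, uniformly in the dimension.

\begin{lemma}[Polynomial approximation]\label{lem:poly}
For every $\eps'>0$ there are $n\ge2$ and $\omega_1,\dots,\omega_n\in\R$, depending only on $(\Lambda,R,\eps')$, such that on $\Theta_{3R}$,
\begin{equation}\label{eq:poly}
\Bigl|\cU(m,S)-\sum_{j=1}^n\omega_j\sum_{a+c=j}\binom ja2^{-c}\,\ip{T_{a+2c},m^{\otimes a}\otimes S^{\otimes c}}\Bigr|\le\eps'\,.
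\end{equation}
\end{lemma}
\begin{proof}See Appendix~\ref{app:poly}.\end{proof}

\subsection{An ``invariant'' functional}

The term $\KL q\gamma$ is invariant under rotations, and up to a small error it depends on finitely many numbers. To describe them, we split each component into a low-rank part (the spikes) and a part of small operator norm (the bulk).

A \emph{shape} of rank $r$ is a tuple $\sigma=(w,(a_i,A_i)_{i\le K})\in\Delta_K\times(\Theta^r_R)^K$. A \emph{configuration} is a point $\xi=(u_1,\dots,u_r,D_1,\dots,D_K)$ of the Euclidean space $\cX:=(\R^d)^r\times(\Sd)^K$. We call the $u_j$ and the $D_i$ its \emph{blocks}. With $u\in\R^{d\times r}$ the matrix with columns $u_j$, set
\begin{equation}\label{eq:q}
q_{\sigma,\xi}:=\sum_{i=1}^Kw_i\,\cN\bigl(ua_i,\ I+uA_iu^\top+D_i\bigr)\,.
\end{equation}
We say that $\xi$ is \emph{$\delta$-regular} if, for all $i,j,l$,
\[
|\ip{u_j,u_l}-\mathbf 1_{j=l}|\le\delta\,,\qquad\|D_i\|_\op\le\delta\,,\qquad\|D_i\|^2\le R^2+\delta\,.
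\]

\begin{lemma}[Entropy of regular configurations]\label{lem:entropy}
For every $r$ there is $\delta(r)>0$, independent of $d$, such that the following holds for all shapes $\sigma$ of rank $r$. If $\xi$ is $\delta(r)$-regular, the components of $q_{\sigma,\xi}$ lie in $\Theta_{3R}$. If $\xi'$ is also $\delta(r)$-regular and $|\ip{D_i,D_j}-\ip{D_i',D_j'}|\le\delta(r)$ for all $i,j$, then
\[
|\KL{q_{\sigma,\xi}}\gamma-\KL{q_{\sigma,\xi'}}\gamma|\le\eps\,.
\]
\end{lemma}
\begin{proof}See Appendix~\ref{app:entropy}.\end{proof}

\section{Spike--bulk mixture variational inference}\label{sec:alg}

\subsection{Revisiting mixture VI}\label{sec:revisit}

A constant number of shapes suffices for all targets.

\begin{lemma}[Finitely many shapes]\label{lem:shapes}
There is a finite set $\mathcal S$ of shapes, depending only on $(K,\kappa,b,\eps)$, with the following property. If $d$ is at least the largest rank in $\mathcal S$, there are $\sigma\in\mathcal S$, of some rank $r$, and a configuration $\xi^\star$ such that $\cF(q_{\sigma,\xi^\star})\le\inf_{\cM_K}\cF+3\eps$ and
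\begin{equation}\label{eq:star}
(u^\star)^\top u^\star=I\,,\qquad\|D_i^\star\|\le R\,,\qquad\|D_i^\star\|_\op\le\delta(r)/2\,.
\end{equation}
\end{lemma}
\begin{proof}See Appendix~\ref{app:shapes}.\end{proof}

Apply Lemma~\ref{lem:poly} with $\eps'=\eps$. For $1\le k\le2n$, the symmetric tensor $(U(Z)-U(0))\,h_k(Z)$ has mean $T_k$ and second moment $d^{O(1)}$. Averaging $d^{O(1)}$ samples therefore gives estimates $\hat T_k$ within any prescribed constant of $T_k$ in Frobenius norm, with probability at least $0.99$. Let $\hat\cU$ be the polynomial in~\eqref{eq:poly} with $\hat T_k$ in place of $T_k$. We choose the accuracy so that
\begin{equation}\label{eq:est}
\sup_{\Theta_{3R}}|\hat\cU-\cU|\le2\eps\,,\qquad\|\hat T_1\|+\|\hat T_2\|+\max_{2\le k\le2n}\|\hat T_k\|_\flat=O(1)\,.
\end{equation}

Fix $\sigma\in\mathcal S$ of rank $r$. Put $\delta:=\delta(r)$ and $\rho^2:=r+KR^2$, so that~\eqref{eq:star} implies $\|\xi^\star\|\le\rho$. The estimated potential energy of $q_{\sigma,\xi}$ is
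\[
\Phi(\xi):=\sum_iw_i\,\hat\cU(ua_i,\ uA_iu^\top+D_i)\,.
\]
Expanding, $\Phi$ is a linear combination, with $O(1)$ terms and $O(1)$ coefficients, of monomials $\ip{\hat T_k,x_1\otimes\dots\otimes x_s}$ in which each $x_j$ is a block of $\xi$. We treat the terms with $s=2$ separately from the others.

\paragraph{The quadratic terms.} Let $\Phi_2$ be the sum of the terms with $s=2$. Let $Q:\cX\to\R^J$ list the quadratic forms $\Phi_2$, $\ip{u_j,u_l}$ and $\ip{D_i,D_j}$. Then $J=O(1)$, and each form has operator norm $O(1)$. We write $Q(\cdot,\cdot)$ for the associated symmetric bilinear map. For a positive semidefinite operator $\Gamma$ on $\cX$, we write $Q[\Gamma]:=\E_{\zeta\sim\cN(0,\Gamma)}Q(\zeta)$, which is linear in $\Gamma$.

\paragraph{The other terms.} For a block $x$ of order $o\in\{1,2\}$, put
\[
\|x\|_\sharp:=|\ip{\hat T_o,x}|+\sum_{k=o+2}^{2n}\|\hat T_k[x]\|_\flat\,,
\]
and let $\|\xi\|_\sharp$ be the sum over the blocks of $\xi$. This seminorm is computable in time $d^{O(1)}$. For $s\ge3$ we have $|\ip{\hat T_k,x_1\otimes\dots\otimes x_s}|\le\|x_1\|_\sharp\prod_{j\ge2}\|x_j\|$, and by symmetry any factor can play the role of $x_1$. Changing one factor at a time gives
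\begin{equation}\label{eq:lip}
|(\Phi-\Phi_2)(\xi)-(\Phi-\Phi_2)(\xi')|=O(\|\xi-\xi'\|_\sharp)\qquad\text{if }\|\xi\|,\|\xi'\|\le2\rho\,.
\end{equation}
On the other hand, by Lemma~\ref{lem:flat}(ii) and~\eqref{eq:est}, a standard Gaussian $g\in\cX$ satisfies
\begin{equation}\label{eq:width}
\E\|g\|_\sharp=O(\sqrt{\log d})\,,
\end{equation}
although $\|g\|$ is of order $d$. Together with (G3), this will show that a random guess is close to $\xi^\star$ in $\|\cdot\|_\sharp$ with inverse-polynomial probability.

\subsection{Proposed algorithm}

Let $\eta\in(0,1)$ be a small constant, chosen in Lemma~\ref{lem:key}, and let $L:=\lceil\eta^{-4}\log d\rceil$. In the bounds $O(\eta)$ and $O(\eta^2)$ below, the hidden constant does not depend on $\eta$. Let $\cC\subset\R^J$ be a grid of constant size that comes within $\eta$, in $\|\cdot\|_\infty$, of $Q[\Gamma]$ for every $\Gamma\succeq0$ with $\tr\Gamma\le4\rho^2$. For a subspace $\cW\subseteq\cX$, let $P_\cW$ be the orthogonal projection onto $\cW$, and let
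\[
\cG(\cW):=\{\Gamma\succeq0:\ \operatorname{range}\Gamma\subseteq\cW^\perp,\ \tr\Gamma\le\rho^2\}\,.
\]
The next lemma says that, outside a subspace of logarithmic dimension, any covariance can be imitated by noise that is spread over many directions and creates no new spikes.

\begin{lemma}[Rounding]\label{lem:round}
Suppose that~\eqref{eq:est} holds and $L\le d$. One can compute in time $d^{O(1)}$ a subspace $\cW$ of dimension at most $(J+1)|\cC|L$ with the following property. Given any $\Gamma\in\cG(\cW)$, one can sample in time $d^{O(1)}$ a centered Gaussian $\zeta\in\cX$ such that
\[
\Cov\zeta\preceq\frac{2\rho^2}L\,I\,,\qquad\E\|\zeta\|^2\le\rho^2\,,\qquad\|\E Q(\zeta)-Q[\Gamma]\|_\infty=O(\eta)\,,
\]
and each matrix block of $\zeta$ has expected operator norm $O(\eta)$.
\end{lemma}
\begin{proof}See Appendix~\ref{app:round}.\end{proof}

The algorithm guesses $y\in\cX$, $p\in\cW$ and $c\in\cC$. These stand for $\xi^\star$ as seen by $\|\cdot\|_\sharp$, for $P_\cW\xi^\star$, and for $Q(\xi^\star)$. It then solves the following program in the variables $(\bar\xi,M)$, where $z:=P_{\cW^\perp}\bar\xi$ and $\bar D_i$ are the matrix blocks of $\bar\xi$:
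\begin{equation}\label{eq:sdp}
\begin{aligned}
\text{minimize}\quad&\max\Bigl\{\|\bar\xi-y\|_\sharp,\ \|P_\cW\bar\xi-p\|,\ \max_i\|\bar D_i\|_\op-\tfrac\delta2,\ \|Q(p)+2Q(p,z)+Q[M]-c\|_\infty\Bigr\}\\
\text{subject to}\quad&\|\bar\xi\|\le\rho\,,\qquad M\in\cG(\cW)\,,\qquad M\succeq zz^\top\,.
\end{aligned}
\end{equation}
By a Schur complement, this is a semidefinite program of size $d^{O(1)}$ over an explicit bounded convex body. The ellipsoid method finds a feasible point with objective within $\eta$ of the minimum in time $d^{O(1)}$. Algorithm~\ref{alg} gives the whole procedure, which we call spike--bulk mixture VI (SB--MVI).

\begin{algorithm}[h]
\caption{SB--MVI}\label{alg}
\begin{algorithmic}
\REQUIRE oracle for $V$ and $\nabla V$; parameters $K,\alpha,\beta,b,\eps$
\STATE whiten (Lemma~\ref{lem:white}), compute $\hat T_1,\dots,\hat T_{2n}$, and start a list containing $\gamma$
\FOR{each shape $\sigma\in\mathcal S$}
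\STATE compute $\cW$ (Lemma~\ref{lem:round}) and an $\eta$-net $\mathcal P$ of its ball of radius $\rho$
\STATE draw a set $\mathcal Y$ of $\lceil10\,e^{L\rho^2/2}\rceil$ independent points from $\cN(0,I/L)$ on $\cX$
\FOR{each $(y,p,c)\in\mathcal Y\times\mathcal P\times\cC$}
\STATE solve~\eqref{eq:sdp} to accuracy $\eta$, obtaining $(\bar\xi,M)$
\STATE draw $\zeta$ as in Lemma~\ref{lem:round} with $\Gamma=M-zz^\top$
\STATE if $\xi=\bar\xi+\zeta$ is $\delta$-regular, add $q_{\sigma,\xi}$ to the list
\ENDFOR
\ENDFOR
\STATE estimate $\cF$ on the list by Monte Carlo, up to a common additive term
\RETURN the mixture with the smallest estimate, in the original coordinates
\end{algorithmic}
\end{algorithm}

There is a constant $d_0$ such that every $d\ge d_0$ satisfies $L\le d$ and exceeds all ranks in $\mathcal S$. For $d<d_0$, we replace the list by a fine net of $\Delta_K\times\Theta_R^K$, which then has constant size.

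\section{Complexity theory}\label{sec:theory}

The analysis rests on the following lemma. The algorithm need not find a configuration close to $\xi^\star$. It finds one on which both parts of the objective take nearly the same values.

\begin{lemma}[Guarantee for one shape]\label{lem:key}
Suppose that~\eqref{eq:est} holds, that $\eta$ is a sufficiently small constant, and that $L\le d$. Let $\sigma\in\mathcal S$, and let $\xi^\star$ satisfy~\eqref{eq:star}. With probability at least $0.98$, the iteration of Algorithm~\ref{alg} for $\sigma$ produces a $\delta$-regular $\xi$ such that
\[
|\Phi(\xi)-\Phi(\xi^\star)|\le\eps\qquad\text{and}\qquad|\ip{D_i,D_j}-\ip{D_i^\star,D_j^\star}|\le\delta\quad\text{for all }i,j\,.
\]
\end{lemma}
\begin{proof}See Appendix~\ref{app:key}.\end{proof}

\subsection{Global optimality of SB--MVI}

\begin{theorem}[Approximation scheme]\label{thm:ptas}
For all $K\ge1$, $\kappa\ge1$, $b\ge0$ and $\eps>0$, there is $C=C(K,\kappa,b,\eps)$ such that the following holds. For every $d\ge2$ and every $V$ satisfying Assumption~\ref{ass}, SB--MVI uses at most $d^{C}$ queries and operations. With probability at least $0.9$, its output $\hat q\in\cM_K$ satisfies
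\[
\KL{\hat q}\pi\le\inf_{q\in\cM_K}\KL q\pi+\eps\,.
\]
\end{theorem}
\begin{proof}See Appendix~\ref{app:ptas}.\end{proof}

For non-convex $V$ and $K=1$, \citet{diao} guarantee a stationary point under smoothness alone. With the additional condition~\eqref{eq:diss}, Theorem~\ref{thm:ptas} guarantees global optimality. By comparison, minimizing $V$ itself can require exponentially many queries for smooth potentials that are strongly convex outside a ball \citep{ma19}.

Condition~\eqref{eq:diss} is used only in Lemmas~\ref{lem:white} and~\ref{lem:local}. For any target satisfying~\eqref{eq:white} and any fixed $R$, the same proof shows that the output competes with all mixtures whose components lie in $\Theta_R$.

\subsection{Hardness at high accuracy}

\begin{theorem}[NP-hardness]\label{thm:hard}
Fix $K\ge2$ and $\kappa>1$. There are $C<\infty$ and a family of explicit piecewise polynomial potentials with rational coefficients, satisfying Assumption~\ref{ass} with $b=0$ and $\beta/\alpha\le\kappa$, for which it is NP-hard to find $q\in\cM_K$ with
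\[
\KL q\pi\le\mathsf{OPT}_K+d^{-C}\,.
\]
In particular, unless $\mathsf{NP}\subseteq\mathsf{BPP}$, no randomized Turing machine solves Problem~\eqref{eq:main} for these targets to accuracy $\eps$ in time $\mathrm{poly}(d,1/\eps)$.
\end{theorem}
\begin{proof}See Appendix~\ref{app:hard}.\end{proof}

The hard targets are small cubic perturbations of $\gamma$, and they can be sampled by rejection from $\gamma$ with $O(1)$ expected trials. The difficulty comes from the variational family. A mixture of $K$ Gaussians is centrally symmetric once $K-1$ directions are projected out, and choosing the directions that capture the most skewness is a hard problem.

\section{Related works}\label{sec:related}

\paragraph{Optimization algorithms for Gaussian VI.} After \citet{lambert} and \citet{diao}, convergence rates for black-box methods were obtained by \citet{domke} and \citet{kim}. \citet{park} study acceleration and prove a query lower bound that is nearly linear in $\kappa$. \citet{jiang} develop a parallel theory for mean-field VI. The global guarantees in these works rely on convexity of the objective, which Problem~\eqref{eq:main} lacks for $K\ge2$.

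\paragraph{VI with mixtures.} The decomposition~\eqref{eq:mi} below, which shows that $K$ components gain at most $\log K$ over one, goes back to \citet{jj}. Practical methods include those of \citet{gershman}, \citet{arenz}, \citet{lambert} and \citet{petit}. The closest theoretical work is that of \citet{huix}. For equal weights and a fixed isotropic covariance, they prove a descent lemma and a stationarity rate, and they bound the approximation error of the global minimizer. Boosting methods \citep{guo,locatello} add components one at a time, and their rates presuppose that each non-convex step can be solved. \citet{fogliani} analyze mode collapse and annealing for Gaussian mixture targets.

\paragraph{Tensor optimization.} Several of our tools have precedents. Gaussian contractions of tensors with bounded flattenings are used for tensor decomposition by \citet{mss} and \citet{ss}. Our guessing step is the Gaussian shift argument behind the dual Sudakov inequality \citep[Chapter~3]{lt}. Small nets are used algorithmically by \citet{bh}, and low-complexity gradients are the theme of \citet{cd} and \citet{eldan}. Estimates like Lemma~\ref{lem:flat}(i) are natural in Gaussian analysis, and Gaussian smoothing of potentials with bounded Hessian also underlies recent samplers \citep{chen,openai}. Additive schemes on the sphere are known with error proportional to $\|T\|$ \citep{bakshi} and, in quasi-polynomial time, for non-negative tensors \citep{bks}. Neither applies here, since our tensors have signed entries and may have norm of order $\sqrt d$. Splitting several Gaussian quadratic forms into spikes and an asymptotically normal bulk follows \citet{dds}. The rank reduction in Lemma~\ref{lem:round} is a weak form of that of \citet{barvinok}. Reductions from the Motzkin--Straus theorem to cubic forms appear in \citet{nesterov} and \citet{hl}.

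\section{Conclusion}\label{sec:conclusion}

For well-conditioned targets and a fixed number $K\ge2$ of components, VI over Gaussian mixtures has a polynomial-time approximation scheme, and it has no fully polynomial one unless $\mathsf{NP}\subseteq\mathsf{BPP}$. Two questions remain open. Our hardness result does not rule out a running time $f(K,\kappa,b,\eps)\,d^{C}$ with an absolute exponent $C$. We also do not know whether, for log-concave targets and fixed $K$ and $\eps$, the dependence on $\kappa$ can be polynomial.

\appendix

\section{Whitening and localization}

We begin with two preliminary facts. First, under Assumption~\ref{ass}, the quantity $\ip{\nabla V(x+sh)-\nabla V(x),h}$ is at least $-\beta s\|h\|^2$ and at least $\alpha s\|h\|^2-b/s$. Integrate the first bound over $[0,s_0]$ and the second over $[s_0,1]$, with $s_0^2=\alpha/(2\alpha+2\beta)$. This gives
\begin{equation}\label{eq:growth}
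V(x+h)\ge V(x)+\ip{\nabla V(x),h}+\frac\alpha4\,\|h\|^2-\frac b2\log(2+2\beta/\alpha)\,.
\end{equation}

Second, for $p\in\R_+^K$ let $\psi(p):=\sum_ip_i\log(\|p\|_1/p_i)$. This function is continuous and $1$-homogeneous, and $0\le\psi(p)\le\|p\|_1\log K$. For $q=\sum_iw_iq_i$ and $\nu\in\{\pi,\gamma\}$, expanding the logarithms gives
\begin{equation}\label{eq:mi}
\KL q\nu=\sum_iw_i\,\KL{q_i}\nu-\cI\,,\qquad\cI:=\psi(w)-\int\psi(w_1q_1,\dots,w_Kq_K)\le\log K\,.
\end{equation}
By homogeneity and uniform continuity on compact sets, for each $t>0$ there is $C_t$, depending only on $t$ and $K$, with $|\psi(p)-\psi(p')|\le t\,(\|p\|_1+\|p'\|_1)+C_t\|p-p'\|_1$. Hence any two mixtures satisfy
\begin{equation}\label{eq:micont}
|\cI-\cI'|\le4t+2C_t\sum_i\|w_iq_i-w_i'q_i'\|_{L^1}\,.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:white}}\label{app:white}

Rescale so that $\alpha=1$ and $\beta=\kappa$. For $\theta=(m,C)$ with $C\succ0$, let $X=m+CZ$ and $F(\theta):=\E V(X)-\log\det C$. Gaussian integration by parts gives
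\[
\nabla F(\theta)=\bigl(\E\nabla V(X),\ \Sym(E_\theta C)\bigr)\,,\qquad E_\theta:=\E\nabla^2V(X)-C^{-2}\,.
\]
In an eigenbasis of $C$ one sees that $\|\Sym(E_\theta C)\|\ge\lambda_{\min}(C)\|E_\theta\|$.

By~\eqref{eq:growth}, $F$ has a minimizer $\hat\theta=(\hat m,\hat C)$. There $E_{\hat\theta}=0$, so $\hat C\succeq\kappa^{-1/2}I$. Let $v$ be a unit eigenvector of $\hat C$ with eigenvalue $s$, let $X=\hat m+\hat CZ$, and let $X'=X-s\ip{v,Z}v$. Since $X'$ is independent of $\ip{v,Z}$, integration by parts and~\eqref{eq:diss} give
\[
1=s^2\,\ip{v,\E\nabla^2V(X)\,v}=\E\ip{\nabla V(X)-\nabla V(X'),X-X'}\ge s^2-b\,.
\]
Thus $\hat\theta$ lies in the convex set $\mathcal D:=\{\theta:\kappa^{-1/2}I\preceq C\preceq(1+b)^{1/2}I\}$.

The map $\theta\mapsto m+CZ$ is an isometry into $L^2$. On $\mathcal D$, the function $-\log\det$ is convex with $\kappa$-Lipschitz gradient. Writing $\Delta=\|\theta-\hat\theta\|$, we therefore have on $\mathcal D$
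\[
\|\nabla F(\theta)\|\le2\kappa\Delta\,,\qquad\ip{\nabla F(\theta),\theta-\hat\theta}\ge\Delta^2-b\,.
\]
At $\theta=(0,I)$ we have $\|\nabla F\|=O(\sqrt d)$, hence $\Delta=O(\sqrt d)$. From this point, run projected gradient descent on $\mathcal D$ with step $h=1/(16\kappa^2)$ and gradient errors of norm at most $1$. One step gives
\[
\Delta_+^2\le\Delta^2-2h(\Delta^2-b)+2h\Delta+h^2(2\kappa\Delta+1)^2\le(1-h/2)\,\Delta^2+h\,(2b+2)\,.
\]
After $O(\log d)$ steps we reach $\theta_0=(m_0,C_0)$ with $\Delta^2\le4b+5$. Along the way, the unbiased estimator $(\nabla V(X),\Sym(\nabla V(X)Z^\top)-C^{-1})$ has second moment $d^{O(1)}$. By Chebyshev's inequality, $d^{O(1)}$ samples per step keep all errors below $1$ with probability at least $0.99$.

Now replace $V$ by $V(m_0+C_0\,\cdot)$. Its Hessian has operator norm at most $\kappa(1+b)$, and it satisfies~\eqref{eq:diss} with $\alpha=1/\kappa$. Finally, $\E_\gamma\nabla U=C_0\,\E\nabla V(m_0+C_0Z)$ and $\E_\gamma\nabla^2U=C_0E_{\theta_0}C_0$, where $V$ denotes the old potential. Both have norm $O(1)$, because $\|\nabla F(\theta_0)\|=O(1)$. \qed

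\subsection{Proof of Lemma~\ref{lem:local}}\label{app:local}

Let $\nu=\cN(m,(I+A)^2)$ with $I+A\succ0$. Then $\cF(\nu)=\E[V(Z+m+AZ)-V(Z)]-\log\det(I+A)$. Moreover,
\[
\E\ip{\nabla V(Z),m+AZ}=\tr A+\ip{\E_\gamma\nabla U,m}+\ip{\E_\gamma\nabla^2U,A}\,.
\]
Applying~\eqref{eq:growth} to the whitened potential and using~\eqref{eq:white}, we obtain a constant $C_0$ such that
\begin{equation}\label{eq:coercive}
\cF(\nu)\ge\frac{\|m\|^2+\|A\|^2}{8\kappa}+\sum_j\bigl(\lambda_j(A)-\log(1+\lambda_j(A))\bigr)-C_0\,.
\end{equation}
Every summand is non-negative. So $\cF(\nu)\ge-C_0$, and for each $B>0$ the Gaussians with $\cF(\nu)\le B$ lie in $\Theta_R$ for some $R$ depending only on $B,\kappa,C_0$.

Since $\cF(\gamma)=0$, there is $q=\sum_iw_iq_i$ with $\cF(q)\le\min\{0,\inf\cF+\eps\}$. By~\eqref{eq:mi}, $\sum_iw_i(\cF(q_i)+C_0)\le\log K+C_0$. The components with $\cF(q_i)>B$ therefore have total weight at most $(\log K+C_0)/B$. Replace each of them by $\gamma$. This does not increase $\sum_iw_i\cF(q_i)$. By~\eqref{eq:micont}, it changes $\cI$ by at most $\eps$ if $B$ is a large enough constant. \qed

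\section{Proofs for the potential}

\subsection{Proof of Lemma~\ref{lem:flat}}\label{app:flat}

(i) Let $A$ and $B$ have orders $a,c\ge1$ with $a+c=k$. Let $X,Y\sim\gamma$ be independent. We have $T_k=\nabla^k(U*\gamma)(0)$ and
\[
(U*\gamma)(x+y)=\E\,U\bigl((x+X/\sqrt2)+(y+Y/\sqrt2)\bigr)\,.
\]
Differentiate $a$ times in $x$ and $c$ times in $y$ at the origin. Put one derivative of each kind on $U$, and the others on the Gaussian densities of $x+X/\sqrt2$ and $y+Y/\sqrt2$. This gives
\[
\ip{T_k,A\otimes B}=2^{(k-2)/2}\,\E\Bigl\langle A[h_{a-1}(X)],\ \nabla^2U\Bigl(\frac{X+Y}{\sqrt2}\Bigr)\,B[h_{c-1}(Y)]\Bigr\rangle\,.
\]
By~\eqref{eq:hermite}, $\E\|A[h_{a-1}(X)]\|^2\le(a-1)!\,\|A\|^2$, and likewise for $B$. The claim follows from Cauchy--Schwarz.

(ii) Let $(e_j)$ be an orthonormal basis of the space containing $g$. Fix a flattening, and let $M_j$ be that flattening of $T[e_j]$. For any tensor $B$ on which $M_j$ acts,
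\[
\sum_j\|M_jB\|^2\le\|T[B]\|^2\le\|T\|_\flat^2\,\|B\|^2\,.
\]
The same holds for $M_j^\top$. So (G1) applies with $v\le\|T\|_\flat^2$ and $d_1+d_2\le d^k$. Summing over the fewer than $k$ flattenings proves the claim. \qed

\subsection{Proof of Lemma~\ref{lem:poly}}\label{app:poly}

Fix $(m,S)\in\Theta_{3R}$. For $t\in[0,1]$, let $\Sigma_t=I+tS$, $\nu_t=\cN(tm,\Sigma_t)$ and $f(t)=\cU(tm,tS)$. The density solves the constant-coefficient equation $\partial_t\nu_t=(-\ip{m,\nabla}+\frac12\ip{S,\nabla^2})\,\nu_t$. Since $U$ grows at most quadratically, we may differentiate under the integral. For $j\ge1$,
\begin{equation}\label{eq:deriv}
f^{(j)}(t)=\sum_{a+c=j}\binom ja2^{-c}\,\bigl\langle T^{(t)}_{a+2c},\ (\Sigma_t^{-1/2}m)^{\otimes a}\otimes(\Sigma_t^{-1/2}S\Sigma_t^{-1/2})^{\otimes c}\bigr\rangle\,,
\end{equation}
where $T^{(t)}_k$ are the Hermite coefficients of $U(tm+\Sigma_t^{1/2}\,\cdot)$. The Hessian of this function is bounded by $(1+3R)\Lambda$, and each of the $j$ tensor factors has norm at most $(3R)^2$. For $j\ge2$, separate the first factor from the others and apply Lemma~\ref{lem:flat}(i). Since $a+2c\le2j$ and $\sqrt{(2j)!}\le2^jj!$, we get
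\[
|f^{(j)}(t)|\le(1+3R)\,\Lambda\,(72R^2)^j\,j!\,.
\]
Also $f(0)=0$ and $|f'(0)|\le6R\Lambda$. So there is $B=B(\Lambda,R)$ such that $f$ belongs to the class $\mathcal A$ of smooth functions on $[0,1]$ with $|f^{(j)}|\le B^{j+1}j!$ for all $j\ge0$.

Let $h=1/\lceil2B\rceil$. For $f\in\mathcal A$, Taylor's formula gives
\[
\Bigl|f^{(j)}(t+h)-\sum_{i<l}\frac{h^i}{i!}\,f^{(j+i)}(t)\Bigr|\le B^{j+1}\,2^{-l}\,\frac{(j+l)!}{l!}\,,
\]
which tends to $0$ as $l\to\infty$. Hence every finite linear combination of derivatives at $t+h$ can be approximated arbitrarily well, uniformly on $\mathcal A$, by a finite linear combination of derivatives at $t$. Start from $f(1)$ and apply this $1/h$ times, each time with error at most $h\eps'$. We obtain $n$ and $\omega_0,\dots,\omega_n$ such that $|f(1)-\sum_{j\le n}\omega_jf^{(j)}(0)|\le\eps'$ on $\mathcal A$. Substituting $f(0)=0$ and~\eqref{eq:deriv} proves the lemma. \qed

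\section{Proofs for the entropy}

\begin{lemma}\label{lem:cont}
The functions $\KL q\gamma$ and $\cF(q)$ are uniformly continuous in the parameters $(w,(m_i,S_i)_i)\in\Delta_K\times\Theta_{3R}^K$, with a modulus that depends only on $(K,R,\Lambda)$.
\end{lemma}
\begin{proof}
The map $(m,S)\mapsto\KL{\cN(m,I+S)}\gamma$ vanishes at the origin and has gradient $(m,\frac12S(I+S)^{-1})$, which is $O(1)$ on $\Theta_{3R}$. The divergence between two Gaussians in $\Theta_{3R}$ is $O(\|m-m'\|^2+\|S-S'\|^2)$. By Pinsker's inequality, their densities are thus $O(1)$-Lipschitz in $L^1$ as functions of the parameters. The claim for $\KL q\gamma$ now follows from~\eqref{eq:mi} and~\eqref{eq:micont}.

By Lemma~\ref{lem:flat}(i) and~\eqref{eq:white}, the polynomial in~\eqref{eq:poly} is bounded and Lipschitz on $\Theta_{3R}$, with bounds depending only on $(\Lambda,R,\eps')$. As $\eps'$ is arbitrary, $\cU$ is bounded and uniformly continuous with a modulus of the required kind. The claim for $\cF$ follows from~\eqref{eq:F}.
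\end{proof}

\subsection{Proof of Lemma~\ref{lem:entropy}}\label{app:entropy}

If $\xi$ is $\delta$-regular, then $\|u\|_\op^2\le1+r\delta$. Hence $\|ua_i\|\le(1+r\delta)R$ and
\[
\|uA_iu^\top+D_i\|\le(1+r\delta)R+\sqrt{R^2+\delta}\,,\qquad I+uA_iu^\top+D_i\succeq(1/R-r\delta-\delta)\,I\,.
\]
This proves the first claim for small $\delta$.

Suppose that the second claim fails for every $\delta>0$. Take a sequence of counterexamples with $\delta\to0$, in dimensions that may vary. Along a subsequence, the shapes converge, and the Gram matrices $(\ip{D_i,D_j})$ and $(\ip{D_i',D_j'})$ converge to a common limit $\Omega$. To reach a contradiction, it suffices to show that $\KL{q_{\sigma,\xi}}\gamma$ converges to a number determined by the limiting shape and $\Omega$.

Replace $\sigma$ by its limit, $u$ by $u(u^\top u)^{-1/2}$, and then $D_i$ by $(I-uu^\top)D_i(I-uu^\top)$. The last change has Frobenius norm at most $2\sqrt r\,\delta$. All parameters move by $o(1)$, so by Lemma~\ref{lem:cont} the divergence moves by $o(1)$. After a rotation, the components are
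\[
q_i=\cN(a_i,I+A_i)\otimes\cN(0,I+D_i)\quad\text{on }\R^r\times\R^{d-r}\,.
\]
The first factor is now fixed. The divergence of the second factor from the standard Gaussian is $\frac12(\tr D_i-\log\det(I+D_i))$, which tends to $\Omega_{ii}/4$. By~\eqref{eq:mi}, it remains to treat $\cI$.

Let $\tilde D_i=D_i(I+D_i)^{-1}$, so that $\|\tilde D_i-D_i\|\to0$. The log-likelihood ratio of the second factor with respect to the standard Gaussian is
\[
\tfrac12\ip{\tilde D_i,ZZ^\top-I}+\tfrac12\bigl(\tr\tilde D_i-\log\det(I+D_i)\bigr)\,,
\]
and the deterministic term tends to $-\Omega_{ii}/4$. Any fixed linear combination of the random terms has the law of $\sum_j\lambda_j(Z_j^2-1)$, with $\max_j|\lambda_j|\to0$ and $\sum_j\lambda_j^2$ convergent. By the central limit theorem, the log-likelihood ratios converge jointly in law to $(Y_i-\Omega_{ii}/4)_i$, where $Y\sim\cN(0,\Omega/2)$.

Consequently, under $\gamma$, the vector $(q_i/\gamma)_i$ converges in law to a limit determined by the shape and $\Omega$. Its coordinates are non-negative and have mean $1$, both along the sequence and in the limit. They are therefore uniformly integrable. Since $\psi$ is continuous with linear growth, $\cI=\psi(w)-\E_\gamma\psi((w_iq_i/\gamma)_i)$ converges to a number determined by the same data. \qed

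\subsection{Proof of Lemma~\ref{lem:shapes}}\label{app:shapes}

By Lemma~\ref{lem:cont}, there is a constant $\eta_0>0$ such that moving each parameter by at most $2\eta_0$ within $\Delta_K\times\Theta_{3R}^K$ changes $\cF$ by at most $\eps$. For integers $0\le j\le KR^2/\eta_0^2$, define
\[
t_0=1\,,\qquad r_j=K+\lceil KR^2/t_j^2\rceil\,,\qquad t_{j+1}=\tfrac12\min\{t_j,\delta(r_j)\}\,.
\]
Let $\mathcal S$ be the union over these $j$ of a finite $\eta_0$-net of the shapes of rank $r_j$.

Take the mixture $(w,(m_i,S_i)_i)$ of Lemma~\ref{lem:local}. The squares of all eigenvalues of $S_1,\dots,S_K$ sum to at most $KR^2$. So for some $j$, those with absolute value in $(t_{j+1},t_j]$ contribute at most $\eta_0^2$. Set these eigenvalues to zero. Split what remains of $S_i$ spectrally as $H_i+D_i^\star$, where $H_i$ carries the eigenvalues of absolute value above $t_j$. Then $\|D_i^\star\|\le R$ and $\|D_i^\star\|_\op\le\delta(r_j)/2$.

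The vectors $m_i$ and the ranges of the $H_i$ span a space of dimension at most $r_j$. Let $u^\star$ have $r_j$ orthonormal columns whose span contains this space. Put $a_i=(u^\star)^\top m_i$ and $A_i=(u^\star)^\top H_iu^\star$. Then $(w,(a_i,A_i)_i)$ is a shape, and we let $\sigma$ be its nearest net point. The components of $q_{\sigma,\xi^\star}$ lie in $\Theta_{3R}$ by Lemma~\ref{lem:entropy}, and each parameter has moved by at most $2\eta_0$. \qed

\section{Proofs of the algorithmic guarantees}

\subsection{Proof of Lemma~\ref{lem:round}}\label{app:round}

\emph{Step 1: the subspace.} Start with $\cW=\{0\}$. For each $c\in\cC$ in turn, repeat the following at most $L$ times. Minimize $\|Q[\Gamma]-c\|_\infty$ over $\Gamma\in\cG(\cW)$ to accuracy $\eta$. If the value found exceeds $2\eta$, discard $c$ and pass to the next grid point. Otherwise, diagonalize the solution as $\sum_j\lambda_jv_jv_j^\top$. Carath\'eodory's theorem for the cone generated by the vectors $(Q(v_j),1)\in\R^{J+1}$ gives a non-negative combination of at most $J+1$ of the $v_jv_j^\top$ with the same value of $Q[\cdot]$ and the same trace. It can be found by Gaussian elimination. Record this operator and add its range to $\cW$.

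At the end, $\dim\cW\le(J+1)|\cC|L$. If $c$ was not discarded, let $\Gamma_c$ be the average of its $L$ recorded operators. Their ranges are mutually orthogonal, so
\[
\Gamma_c\preceq(\rho^2/L)\,I\,,\qquad\tr\Gamma_c\le\rho^2\,,\qquad\|Q[\Gamma_c]-c\|_\infty\le2\eta\,.
\]
Now let $\Gamma\in\cG(\cW)$, and choose $c\in\cC$ within $\eta$ of $Q[\Gamma]$. Since $\cW$ only grew, $\Gamma$ was feasible in every minimization for $c$. Thus $c$ was not discarded, and $\|Q[\Gamma_c]-Q[\Gamma]\|_\infty\le3\eta$.

\emph{Step 2: the noise.} Draw $\zeta^0=(v_1,\dots,v_r,E_1,\dots,E_K)\sim\cN(0,\Gamma_c)$. The blocks $E_i$ may have large operator norm, so we keep only the part of them that affects $\Phi_2$. Define
\[
\cT:\Sd\to\R^d\times\Sd\,,\qquad\cT D=(\hat T_3[D],\hat T_4[D])\,,\qquad\cT^*(x,B)=\hat T_3[x]+\hat T_4[B]\,.
\]
Let $\Pi$ be the spectral projection of $\cT^*\cT$ onto $[\eta^2,\infty)$. Then
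\begin{equation}\label{eq:Pi}
\Pi\preceq\eta^{-2}\,\cT^*\cT\,,\qquad\|\cT(I-\Pi)\|_\op\le\eta\,.
\end{equation}
Let $N=\dim\Sd$ and $\Omega_{ij}=\E\ip{(I-\Pi)E_i,(I-\Pi)E_j}$. Independently of $\zeta^0$, draw a centered Gaussian $(B_1,\dots,B_K)\in(\Sd)^K$ with covariance $\Omega\otimes I/N$. Set
\[
\zeta:=(v_1,\dots,v_r,\ \Pi E_1+B_1,\dots,\Pi E_K+B_K)\,.
\]

\emph{Step 3: verification.} Since $\|\Omega\|_\op\le\rho^2$ and $N\ge L$, we have $\Cov\zeta\preceq(2\rho^2/L)I$. By construction, $\zeta$ and $\zeta^0$ have the same expected Gram matrices, both for the vector blocks and for the matrix blocks. In particular, $\E\|\zeta\|^2\le\rho^2$.

The form $\Phi_2$ is a combination of the terms $\ip{\hat T_2,u_j\otimes u_l}$, $\ip{\hat T_3,u_j\otimes D_i}$ and $\ip{\hat T_4,D_i\otimes D_j}$. By~\eqref{eq:Pi}, replacing each $E_i$ by $\Pi E_i$ changes their expectations by at most $2\eta\rho^2$. Adding the $B_i$ affects only the expectations of the last kind. It changes them by $\Omega_{ij}\tr(\hat T_4)/N$, where $\hat T_4$ is viewed as an operator on $\Sd$. We have
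\[
|\tr\hat T_4|/N\le\|\hat T_4\|/\sqrt N\le\sqrt{d/N}\,\|\hat T_4\|_\flat=O(d^{-1/2})=O(\eta)\,,
\]
because $L\le d$. Hence $\|\E Q(\zeta)-Q[\Gamma]\|_\infty=O(\eta)$.

Finally, \eqref{eq:Pi} gives $\Cov(\Pi E_i)\preceq(\rho^2/L)\,\Pi\preceq\rho^2\eta^{-2}L^{-1}\,\cT^*\cT$. For a standard Gaussian $g\in\R^d\times\Sd$, (G2) and Lemma~\ref{lem:flat}(ii) give
\[
\E\|\Pi E_i\|_\op\le\frac{\rho}{\eta\sqrt L}\,\E\|\cT^*g\|_\op=O\Bigl(\frac{\sqrt{\log d}}{\eta\sqrt L}\Bigr)=O(\eta)\,.
\]
By (G1), also $\E\|B_i\|_\op=O(\sqrt{d\log d/N})=O(\eta)$. \qed

\subsection{Proof of Lemma~\ref{lem:key}}\label{app:key}

\emph{A good guess.} For $y\sim\cN(0,I/L)$, \eqref{eq:width} gives $\E\|y\|_\sharp=O(\eta^2)$. For small $\eta$, Markov's inequality gives $\mathbb P(\|y\|_\sharp\le\eta)\ge1/2$. By (G3),
\[
\mathbb P(\|y-\xi^\star\|_\sharp\le\eta)\ge\tfrac12\,e^{-L\rho^2/2}\,.
\]
So $\mathcal Y$ contains such a $y$ with probability at least $1-e^{-5}>0.99$. Fix it. Let $z^\star=P_{\cW^\perp}\xi^\star$. Choose $p\in\mathcal P$ within $\eta$ of $P_\cW\xi^\star$, and $c\in\cC$ within $\eta$ of $Q(p+z^\star)$.

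\emph{The program.} For this triple, $(\xi^\star,z^\star z^{\star\top})$ is feasible in~\eqref{eq:sdp} and has value at most $\eta$. The computed point $(\bar\xi,M)$ thus has value at most $2\eta$. The operator $\Gamma=M-zz^\top$ belongs to $\cG(\cW)$, and
\[
Q(p)+2Q(p,z)+Q[M]=Q(p+z)+Q[\Gamma]\,.
\]
Since $\|\bar\xi-(p+z)\|\le2\eta$ and $\|\xi^\star-(p+z^\star)\|\le\eta$, it follows that
\begin{equation}\label{eq:bar}
\|Q(\bar\xi)+Q[\Gamma]-Q(\xi^\star)\|_\infty=O(\eta)\,,\qquad\|\bar\xi-\xi^\star\|_\sharp\le3\eta\,,\qquad\|\bar D_i\|_\op\le\delta/2+2\eta\,.
\end{equation}

\emph{The rounding.} Let $\xi=\bar\xi+\zeta$ and $\Sigma=\Cov\zeta$. Then $\E Q(\xi)=Q(\bar\xi)+\E Q(\zeta)$. If $H$ is the symmetric operator of one coordinate of $Q$, then
\[
\Var\ip{\xi,H\xi}=4\ip{H\bar\xi,\Sigma H\bar\xi}+2\tr\bigl((H\Sigma)^2\bigr)\le6\rho^2\,\|H\|_\op^2\,\|\Sigma\|_\op=O(\eta^2)\,.
\]
By (G2) and~\eqref{eq:width}, $\E\|\zeta\|_\sharp=O(\eta)$. Combine these bounds with~\eqref{eq:bar}, Lemma~\ref{lem:round} and Markov's inequality. With probability at least $0.99$,
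\[
\|Q(\xi)-Q(\xi^\star)\|_\infty=O(\eta)\,,\qquad\|\xi-\xi^\star\|_\sharp=O(\eta)\,,\qquad\max_i\|D_i\|_\op\le\delta/2+O(\eta)\,.
\]
The coordinates of $Q$ include $\Phi_2$ and both Gram matrices. So for small $\eta$, the configuration $\xi$ is $\delta$-regular, its Gram matrix is as claimed, and $\|\xi\|\le2\rho$. Then~\eqref{eq:lip} gives $|\Phi(\xi)-\Phi(\xi^\star)|=O(\eta)$, which is at most $\eps$ for small $\eta$. As $\mathcal S$ is finite, one constant $\eta$ serves all shapes. \qed

\subsection{Proof of Theorem~\ref{thm:ptas}}\label{app:ptas}

The constants are fixed in the order $\Lambda$, $R$, $n$, $\delta(\cdot)$, $\mathcal S$, $\eta$, $d_0$. None depends on $d$.

\emph{Running time.} Since $L=O(\log d)$, we have $|\mathcal Y|=d^{O(1)}$ and $\dim\cW=O(\log d)$. A lattice of spacing $\eta/\sqrt{\dim\cW}$ provides a net with $|\mathcal P|\le O(\rho/\eta)^{\dim\cW}=d^{O(1)}$, by a volume comparison. The list is thus built in time $d^{O(1)}$. If an earlier estimate failed and this time bound is exceeded, we stop and return any Gaussian.

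All listed components lie in $\Theta_{3R}$. For a listed $q$ and $X\sim q$, the variable $\log(q/\gamma)(X)+U(X)-U(0)$ is bounded in absolute value by $d^{O(1)}(1+\|X\|^2)$. Its mean is $\cF(q)$ plus a term independent of $q$. By Chebyshev's inequality and a union bound, $d^{O(1)}$ samples estimate all these means to within $\eps$, with probability at least $0.99$.

\emph{Accuracy.} Let $d\ge d_0$. Condition on the success of Lemma~\ref{lem:white} and on~\eqref{eq:est}. Take $(\sigma,\xi^\star)$ from Lemma~\ref{lem:shapes} and $\xi$ from Lemma~\ref{lem:key}. Compare $q_{\sigma,\xi}$ with $q_{\sigma,\xi^\star}$ in~\eqref{eq:F}. The entropy terms differ by at most $\eps$, by Lemma~\ref{lem:entropy}. The potential terms differ by at most $2\eps+\eps+2\eps$, by~\eqref{eq:est} and Lemma~\ref{lem:key}. Hence $\cF(q_{\sigma,\xi})\le\inf\cF+9\eps$. For $d<d_0$, Lemmas~\ref{lem:local} and~\ref{lem:cont} show that a fine enough net contains a mixture with the same guarantee.

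The selection step loses at most $2\eps$, and the total failure probability is at most $0.05$. Running the algorithm with $\eps/11$ in place of $\eps$ proves the theorem. \qed

\section{Proof of the hardness result (Theorem~\ref{thm:hard})}\label{app:hard}

Notation in this appendix is local. Let $k=K-1$. Computing the independence number of a $3$-regular graph is NP-hard \citep[problem GT20]{gj}. Given such a graph, let $G$ be the disjoint union of $k$ copies of it. Let $n$ be the number of vertices of $G$, and let $\iota\ge k$ be its independence number. We may assume that $n$ is large.

\subsection{A hard problem for cubic forms}

To each vertex $i$ associate the matrix $e_ie_i^\top$, and to each edge $il$ the matrix $e_ie_l^\top+e_le_i^\top$. Call these $5n/2$ matrices $A_j$, and write $A_y=\sum_jy_jA_j$. Then $\sum_jA_j^2=4I$ and $\|A_y\|^2\le2\|y\|^2$. On $\R^d=\R^n\times\R^{5n/2}$, define the symmetric tensor
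\[
T[(x,y),(x',y'),(x'',y'')]=\ip{x',A_yx''}+\ip{x,A_{y'}x''}+\ip{x,A_{y''}x'}\,.
\]
It has integer entries and $\|T\|^2=12n$. For an orthogonal projection $P$, let $P^\perp=I-P$ and $T_P=(P^\perp)^{\otimes3}\,T$.

\begin{lemma}\label{lem:cubic}
The minimum of $\|T_P\|^2$ over orthogonal projections of rank $k$ is $\mu_\star:=12n-24k+3k^2/\iota$.
\end{lemma}
\begin{proof}
Let $v_a=(x_a,y_a)$, $a\le k$, be an orthonormal basis of the range of $P$. Let $X=\sum_ax_ax_a^\top\preceq I$ and $s=\tr X\le k$. Expanding $(I-P)^{\otimes3}$ gives
\[
\|T\|^2-\|T_P\|^2=3\sum_a\|T[v_a]\|^2-3\sum_{a,b}\|T[v_a,v_b]\|^2+\sum_{a,b,c}T[v_a,v_b,v_c]^2\,.
\]
Since $\|T[v_a]\|^2=\|A_{y_a}\|^2+8\|x_a\|^2$, the first term is at most $6k+18s$.

Write $T[v_a,v_b]=(z_{ab},z_{ab}')$, where $z_{ab}=A_{y_a}x_b+A_{y_b}x_a$ and $z'_{ab}=(\ip{x_a,A_jx_b})_j$. We have $2\,T[v_a,v_b,v_c]=\ip{z_{ab},x_c}+\ip{z_{bc},x_a}+\ip{z_{ca},x_b}$. As $X\preceq I$, the third term is at most $\frac94\sum_{a,b}\|z_{ab}\|^2$, which the second term absorbs. Moreover,
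\[
\sum_{a,b}\|z_{ab}'\|^2=\sum_j\tr(A_jXA_jX)=\sum_iX_{ii}^2+2\sum_{il\text{ edge}}(X_{ii}X_{ll}+X_{il}^2)\ge\frac{s^2}\iota\,.
\]
The inequality is the theorem of \citet{ms}: the minimum of $\sum_it_i^2+2\sum_{il\text{ edge}}t_it_l$ over the probability simplex is $1/\iota$. Since $s\le k\le\iota$, we conclude that
\[
\|T\|^2-\|T_P\|^2\le6k+18s-3s^2/\iota\le24k-3k^2/\iota\,.
\]
Equality holds when $y_a=0$ and $x_a$ is the normalized indicator of a maximum independent set in the $a$-th copy.
\end{proof}

\subsection{The target distribution}

Let $\chi$ be a fixed $C^2$ piecewise polynomial with rational coefficients, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
\[
p=\ip{T,h_3}\,,\quad p_P=\ip{T_P,h_3}\,,\quad W(x)=p(x)\,\chi\Bigl(\frac{\|x\|^2}{d^2}\Bigr)\,,\quad W_P(x)=p_P(x)\,\chi\Bigl(\frac{\|P^\perp x\|^2}{d^2}\Bigr)\,.
\]
The functions $p_P$ and $W_P$ are odd and depend only on $P^\perp x$. By~\eqref{eq:hermite}, $\E_\gamma[p\,p_P]=\E_\gamma p_P^2=6\|T_P\|^2$. For a large fixed integer $c_0$, set
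\[
\tau=d^{-c_0}\,,\qquad\lambda=\tau^5\,,\qquad V(x)=\tfrac12\|x\|^2-\lambda W(x)\,.
\]
The notation $O^*(\cdot)$ hides a power of $d$ whose exponent does not depend on $c_0$.

The functions $W$ and $W_P$, and their first two derivatives, are uniformly $O^*(1)$. Hence $\nabla^2V=I+O^*(\lambda)$ and $\nabla V(0)=O^*(\lambda)$. So for large $d$, Assumption~\ref{ass} holds with $b=0$ and $\beta/\alpha\le\kappa$. The potential and its derivatives can be evaluated exactly at rational points in polynomial time.

The cutoffs act only where $\|x\|>d$, and $\mathbb P(\|Z\|>d-1)=e^{-\Omega(d^2)}$. Therefore, for large $d$ and all $\|m\|\le1$,
\begin{equation}\label{eq:cut}
\|W-p\|_{L^3(\gamma)}+\|(W_P-p_P)(\cdot-m)\|_{L^3(\gamma)}\le\lambda^2\,.
\end{equation}

\begin{lemma}\label{lem:pert}
Let $P$ be an orthogonal projection of rank $k$.
\begin{enumerate}
\item[(i)] If the range of $P$ contains all differences between the component means of $q\in\cM_K$, then $\KL q\pi\ge3\lambda^2\|T_P\|^2-O^*(\tau^{11})$.
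\item[(ii)] Some $q\in\cM_K$ satisfies $\KL q\pi\le3\lambda^2\|T_P\|^2+O^*(\tau^{11})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We may assume that $\KL q\pi\le\lambda$, since $3\lambda^2\|T\|^2\le\lambda$. The mean $m$ of $q$ then satisfies $\frac12\|m\|^2\le\KL q\gamma\le\lambda+2\lambda\|W\|_\infty$, so $\|m\|=O^*(\lambda^{1/2})$. For $X\sim q$, the vector $P^\perp(X-m)$ is a mixture of centered Gaussians, hence symmetric. So $\phi=W_P(\cdot-m)$ satisfies $\E_q\phi=0$. The Donsker--Varadhan inequality gives
\begin{align*}
\KL q\pi\ge-\log\E_\pi e^{-\lambda\phi}&=\log\E_\gamma e^{\lambda W}-\log\E_\gamma e^{\lambda(W-\phi)}\\
&=\lambda\,\E_\gamma\phi+\frac{\lambda^2}2\bigl(\Var_\gamma W-\Var_\gamma(W-\phi)\bigr)+O^*(\lambda^3)\,.
\end{align*}
By~\eqref{eq:hermite} and~\eqref{eq:cut}, $\E_\gamma\phi=-\ip{T_P,m^{\otimes3}}+O^*(\lambda^2)=O^*(\lambda^{3/2})$. Also $\|\phi-p_P\|_{L^2(\gamma)}=O^*(\lambda^{1/2})$. The difference of variances is therefore $\E_\gamma p^2-\E_\gamma(p-p_P)^2+O^*(\lambda^{1/2})=6\|T_P\|^2+O^*(\lambda^{1/2})$. Since $\lambda^{5/2}\le\tau^{11}$, this proves (i).

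(ii) Let $v_1,\dots,v_k$ be an orthonormal basis of the range of $P$. The identity
\[
I^{\otimes3}-(P^\perp)^{\otimes3}=P\otimes I\otimes I+P^\perp\otimes P\otimes I+P^\perp\otimes P^\perp\otimes P
\]
shows that $T-T_P=\Sym\sum_av_a\otimes B_a$ for some $B_a\in\Sd$ with $\|B_a\|\le3\|T\|$. Let $s_1,\dots,s_K\in\R^k$ be the vertices of a regular simplex with $\sum_is_i=0$ and $\frac1K\sum_is_is_i^\top=I$. For $0\le t\le\tau$, define
\[
q_t=\frac1K\sum_{i=1}^K\cN\Bigl(t^2\sum_as_{ia}v_a,\ I-t^4P+2t^3\sum_as_{ia}B_a\Bigr)\,.
\]
For fixed $\theta\in\R^d$, as $t\to0$,
\begin{align*}
\E_{q_t}e^{\ip{\theta,X}-\|\theta\|^2/2}&=e^{-t^4\|P\theta\|^2/2}\,\frac1K\sum_i\exp\Bigl(\sum_as_{ia}\bigl(t^2\ip{v_a,\theta}+t^3\ip{\theta,B_a\theta}\bigr)\Bigr)\\
&=1+t^5\,\ip{T-T_P,\theta^{\otimes3}}+O_{\theta,d}(t^6)\,.
\end{align*}

The means and covariances of the components are within $o(1)$ of $(0,I)$ in Frobenius norm, so their likelihood ratios have $L^6(\gamma)$ norm at most $2$. A $t$-derivative of fixed order of such a ratio is the ratio times a polynomial of bounded degree with $O^*(1)$ coefficients. Hence $t\mapsto q_t/\gamma$ is smooth as a map into $L^3(\gamma)$, and its sixth derivative has norm $O^*(1)$.

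The transform $f\mapsto(\theta\mapsto\E f(Z)e^{\ip{\theta,Z}-\|\theta\|^2/2})$ is injective on $L^2(\gamma)$. By~\eqref{eq:hermite}, it sends $p-p_P$ to $\ip{T-T_P,\theta^{\otimes3}}$. The expansion above therefore identifies the Taylor coefficients of $q_t/\gamma$ up to order five, and
\[
q_\tau/\gamma=1+\lambda\,(p-p_P)+O^*(\tau^6)\quad\text{in }L^3(\gamma)\,.
\]
Meanwhile, $\pi/\gamma=1+\lambda W+O^*(\lambda^2)$ uniformly, because $W$ is odd. With~\eqref{eq:cut}, it follows that $f:=q_\tau/\pi-1=-\lambda p_P+O^*(\tau^6)$ in $L^3(\gamma)$. Finally, $(1+f)\log(1+f)-f\le\frac12(f^2+|f|^3)$ for $f\ge-1$. Thus
\[
\KL{q_\tau}\pi\le\tfrac12\,\E_\pi(f^2+|f|^3)=3\lambda^2\|T_P\|^2+O^*(\tau^{11})\,.\qedhere
\]
\end{proof}

\subsection{The reduction}

Choose $c_0$ so that both error terms in Lemma~\ref{lem:pert} are at most $\lambda^2d^{-2}$, and set $C=10c_0+2$, so that $d^{-C}=\lambda^2d^{-2}$. Suppose we are given $q\in\cM_K$, with rational parameters, such that $\KL q\pi\le\mathsf{OPT}_K+d^{-C}$. The differences of its component means span a space of dimension at most $k$. Compute a rational orthogonal projection $P$ of rank $k$ whose range contains them. By Lemmas~\ref{lem:cubic} and~\ref{lem:pert},
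\[
3\lambda^2\|T_P\|^2-\lambda^2d^{-2}\le\KL q\pi\le3\lambda^2\mu_\star+2\lambda^2d^{-2}\,.
\]
Hence $\mu_\star\le\|T_P\|^2\le\mu_\star+d^{-2}$. Distinct integers $\iota\le n$ give values of $\mu_\star$ that differ by at least $3/n^2>d^{-2}$. The number $\|T_P\|^2$, which is computable in polynomial time, therefore determines $\iota$, and with it the independence number $\iota/k$ of the original graph. \qed

\end{document}
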